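\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\BBE}{\mathbb{E}}
\newcommand{\BBP}{\mathbb{P}}

\title{A short proof of Dirac's theorem for random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lee and Sudakov showed that Dirac's theorem remains asymptotically true
inside a random graph: for $p \gg \log n/n$, a.a.s.\ minimum degree
$(1/2+o(1))np$ forces a subgraph of $G(n,p)$ to be Hamiltonian. We give a
short proof of this result. A greedy procedure places every non-Hamiltonian
graph with a sparse spanning expander inside one of $n^{O(n)}$ fixed graphs.
The pigeonhole argument behind Dirac's theorem shows that this fixed graph
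has linearly many vertices of degree not much above $n/2$, and a union bound
finishes the proof. The only result used without proof is Chernoff's
inequality.
\end{abstract}

\section{Introduction}

A graph is \emph{Hamiltonian} if one of its cycles contains all of its
vertices. The best known sufficient condition for this property is due to
Dirac \cite{Dirac}: in a graph on $n\ge 3$ vertices, it is enough that all
degrees are at least $n/2$. The usual proof takes a few lines. One considers
a longest path, say from $u$ to $v$, and finds by the pigeonhole principle a
neighbor of $u$ whose predecessor on the path is a neighbor of $v$. These
two edges turn the path into a cycle.

Here we are concerned with the analogous statement for the random graph
$G(n,p)$, in which the pairs of $[n]=\{1,\ldots,n\}$ are edges independently
with probability $p$. An event holds \emph{asymptotically almost surely}
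(a.a.s.) if its probability is $1-o(1)$ as $n\to\infty$. P\'osa \cite{Posa}
proved that $G(n,p)$ is a.a.s.\ Hamiltonian when $p\ge C\log n/n$ for a
large constant $C$. In their work on local resilience, Sudakov and Vu
\cite{SuVu} showed that for $p>\log^4 n/n$, a.a.s.\ one cannot destroy all
Hamilton cycles by deleting at most a $(1/2-o(1))$-fraction of the edges at
each vertex. They conjectured that $p\gg\log n/n$ suffices. After partial
results of Frieze and Krivelevich \cite{FrKr} and of Ben-Shimon,
Krivelevich, and Sudakov \cite{BeKrSu1, BeKrSu2}, the conjecture was proved
by Lee and Sudakov \cite{LeSu}.

Several stronger theorems are now known. Montgomery \cite{Montgomery} and,
independently, Nenadov, Steger, and Truji\'c \cite{NeStTr} proved a hitting
time version. Dragani\'c, Kim, Lee, Munh\'a Correia, Pavez-Sign\'e, and
Sudakov \cite{DKLMPS} obtained a version for pseudorandom graphs, using the
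sparse regularity lemma and the Hamiltonicity of expanders. The purpose of
this paper is to give a simple proof of the original theorem.

\begin{thm}[Lee and Sudakov]
\label{thm:main}
Let $\varepsilon>0$. If $C=C(\varepsilon)$ is large enough and
$p\ge \frac{C\log n}{n}$, then a.a.s.\ all subgraphs of $G(n,p)$ whose
minimum degree is at least $(1/2+\varepsilon)np$ are Hamiltonian.
\end{thm}

Our plan is to apply Dirac's pigeonhole argument not to the sparse subgraph
$G$ of $G(n,p)$, but to a dense graph $D$ which contains it. If $G$ is not
Hamiltonian, this argument will show that many vertices have degree at most
$(1+\varepsilon)n/2$ in $D$. There will be so few possibilities for $D$ that
$G(n,p)$ meets all of them in the expected way, and so some vertex has
degree less than $(1/2+\varepsilon)np$ in $G$.

The closest earlier proofs are those of \cite{LeSu} and \cite{Montgomery}.
From \cite{BeKrSu2, LeSu} we take the idea of performing P\'osa's rotations
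in a subgraph which is sparse enough for a union bound. Closing a path with
two new edges rather than one is the main idea of \cite{Montgomery}. The
greedy construction of $D$ is modeled on the container method of Kleitman
and Winston \cite{KlWi} (see also \cite{BaMoSa, SaTh}). What appears to be
new is their combination in Lemma \ref{lem:container}, which is
deterministic and does not involve $p$. It replaces the analysis by which
Lee and Sudakov obtain more than $n/2$ endpoints, where one has to bound the
number of rotations and follow the orientations of many subpaths. It also
replaces the two probabilistic lemmas, one for each new edge, and the
auxiliary random subgraph by which Montgomery finds his pairs of edges. We
need no lower tail estimates for $G(n,p)$, and no conditioning on its
subgraphs.

\bigskip

\noindent\textbf{Notation}. The vertex set of every graph is a nonempty
subset of $[n]$, and $n$ is large. In particular, the subgraphs in Theorem
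\ref{thm:main} need not be spanning. We write $\deg_G(v)$ for the degree of
$v$ in $G$, and $N_G(X)$ for the set of vertices outside $X$ with a neighbor
in $X$. The graph $G+xy$ is obtained from $G$ by adding the edge $xy$ if it
is missing. Logarithms are natural, and $\alpha=10^{-5}$ throughout.

\section{Properties of random graphs}

We use Chernoff's inequality in the following form (see, e.g.,
\cite[Theorem 2.3]{McDiarmid}; the case $\mu>\BBE[Z]$ follows by adding
constant summands).

\begin{thm}
\label{thm:chernoff}
Let $Z$ be a sum of independent random variables with values in $[0,1]$. If
$\mu\ge\BBE[Z]$ and $0<t\le 1$, then
$\BBP\big(Z\ge(1+t)\mu\big)\le e^{-t^2\mu/3}$.
\end{thm}

Our rotations will rely on the following kind of sparse expander.

\begin{defn}
A \emph{skeleton} of a graph $G$ is a spanning subgraph $H$ with at most
$12n$ edges, such that $|N_H(X)|>2|X|$ for all nonempty $X\subseteq V(G)$
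with $|X|\le 2\alpha n$.
\end{defn}

A standard way to find such a subgraph is to keep a few random edges at each
vertex (see, e.g., \cite{Krivelevich}). The calculation becomes very short
if one averages over these choices and over $G(n,p)$ at the same time, since
$p$ then cancels.

\begin{lem}
\label{lem:skeleton}
If $p\ge 24/n$, then a.a.s.\ every subgraph of $\Gamma=G(n,p)$ with minimum
degree at least $np/2$ has a skeleton.
\end{lem}

\begin{proof}
Let $\mathcal{E}$ be the event that some such subgraph has no skeleton.
Expose $\Gamma$, and define a random graph $H$ as follows. If $\mathcal{E}$
fails, then $H$ has no edges. If $\mathcal{E}$ holds, let $G$ be the first
subgraph witnessing it, in some fixed order of all graphs. Each vertex of
$G$ independently chooses a uniformly random set of $12$ of its edges in
$G$, and $H$ consists of all the chosen edges.

If $\mathcal{E}$ holds, then $H$ is not a skeleton of $G$, so
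$|N_H(X)|\le 2|X|$ for some nonempty $X\subseteq V(G)$ with
$|X|\le 2\alpha n$. The set $X\cup N_H(X)$ has size $s\le 3|X|\le 6\alpha n$,
and it spans at least $12|X|/2\ge 2s$ edges of $H$. We show that $H$ is
unlikely to have such a set.

Fix a set $F$ of $k$ pairs of vertices. To lie in $H$, it must first lie in
$\Gamma$, which has probability $p^k$. Each pair must then be chosen by one
of its two vertices, and there are $2^k$ ways to specify which. Given
$\Gamma$, a vertex $v$ of $G$ chooses $j$ specified pairs with probability at
most $(12/\deg_G(v))^j\le(24/(np))^j$. Hence
\[
\BBP\big(F\subseteq E(H)\big)\le p^k\cdot 2^k\cdot\Big(\frac{24}{np}\Big)^k
=\Big(\frac{48}{n}\Big)^k .
\]
Using $\binom{a}{b}\le(ea/b)^b$, $144e^3<3000$, and $3000\cdot 6\alpha<1/2$,
we get
\[
\BBP(\mathcal{E})
\le\sum_{1\le s\le 6\alpha n}\binom{n}{s}\binom{\binom{s}{2}}{2s}
   \Big(\frac{48}{n}\Big)^{2s}
\le\sum_{1\le s\le 6\alpha n}\Big(\frac{144e^3s}{n}\Big)^{s}
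\le\frac{3000}{n}\sum_{s\ge1}\frac{s}{2^{s-1}}=o(1). \qedhere
\]
\end{proof}

\section{Rotation and containers}

There is no randomness in this section. For a graph $R$, let $\ell(R)$ be
the length of its longest path. Call $u$ and $v$ \emph{partners} in $R$ if
they are the two endpoints of a path of length $\ell(R)$ in $R$, and let
$B(R)$ be the set of ordered pairs of partners.

\subsection{Rotation}

Let $(v_0,\ldots,v_\ell)$ be a path in $R$, and let $v_i$ be a neighbor of
$v_\ell$. The \emph{rotation} at $v_i$ produces the path
$(v_0,\ldots,v_i,v_\ell,v_{\ell-1},\ldots,v_{i+1})$; for $i=\ell-1$ nothing
changes. The only edge that can be lost is $v_iv_{i+1}$, and it contains the
new last vertex. The next lemma is due to P\'osa \cite{Posa}, and we recall
its proof for completeness.

\begin{lem}
\label{lem:posa}
If $u$ is an endpoint of a longest path in $R$, then there is a nonempty set
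$S$ of partners of $u$ with $|N_R(S)|\le 2|S|$.
\end{lem}

\begin{proof}
Let $P$ be a longest path starting at $u$, and let $S$ be the set of last
vertices of the paths obtained from $P$ by zero or more rotations. It
suffices to show that every $y\in N_R(S)$ is next to a vertex of $S$ on $P$.
Choose one of these paths, $Q$, whose last vertex is adjacent to $y$. As $Q$
cannot be extended, it contains $y$, and rotating at $y$ shows that the
successor $z$ of $y$ on $Q$ is in $S$. If $yz$ is an edge of $P$, we are
done. Otherwise, since $y\notin S$ has the same degree in $P$ and in $Q$,
some edge $yz'$ of $P$ was lost in a rotation. This edge contains a vertex
of $S$, which must be $z'$.
\end{proof}

\subsection{Containers}

To each graph $R$ we associate the graph formed by all pairs whose addition
to $R$ would achieve little. Fix $0<\varepsilon\le 1/2$, and put
$K=13+1/(\alpha\varepsilon)$.

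\begin{defn}
\label{def:container}
For a graph $R$ on $[n]$, the \emph{container} $D(R)$ is the graph on $[n]$
whose edges are the pairs $xy$ such that
\begin{enumerate}[(i)]
\setlength{\itemsep}{1pt}\setlength{\parskip}{0pt}
\item $\ell(R+xy)=\ell(R)$,
\item $x$ and $y$ are not partners in $R$, and
\item $|B(R+xy)|<|B(R)|+\alpha\varepsilon n$.
\end{enumerate}
The family $\mathcal{D}$ consists of the containers of all graphs on $[n]$
with at most $Kn$ edges, together with all graphs on $[n]$ which are
disjoint unions of two cliques.
\end{defn}

Thus $\mathcal{D}$ depends only on $n$ and $\varepsilon$, and
$|\mathcal{D}|\le n^{2Kn}+2^n$. The following lemma is the heart of the
proof.

\begin{lem}
\label{lem:container}
Let $G$ be a non-Hamiltonian graph which has a skeleton. Then $G$ is a
subgraph of some $D\in\mathcal{D}$ such that at least $\alpha n$ vertices
$w$ of $G$ satisfy $\deg_D(w)\le(1+\varepsilon)n/2$.
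\end{lem}

\begin{proof}
Let $H$ be a skeleton of $G$. If $G$ is disconnected, let $X$ be the vertex
set of a smallest component. Then $|X|\le n/2$, and $|X|>2\alpha n$ because
$N_H(X)$ is empty. So we can take for $D$ the union of the cliques on $X$
and $[n]\setminus X$. Assume from now on that $G$ is connected.

\medskip
\noindent\textbf{Step 1}: \emph{Choosing the container.}
\smallskip

Start with the graph $R$ on $[n]$ formed by the edges of $H$ and of a longest
path of $G$. It has at most $13n$ edges. As long as some edge $xy$ of $G$
violates (iii), add it to $R$. Since $|B(R)|\le n^2$, this stops after at
most $n/(\alpha\varepsilon)$ additions. Fix the final graph $R$, and let
$D=D(R)\in\mathcal{D}$.

Every edge $xy$ of $G$ now satisfies (iii), and it satisfies (i) because
$\ell(R)=\ell(G)$. If it violated (ii), it would close a longest path of $G$
into a cycle. As $G$ is connected and not Hamiltonian, some edge of $G$ would
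leave this cycle, giving a longer path. Hence $G\subseteq D$.

\medskip
\noindent\textbf{Step 2}: \emph{Dirac's argument in the container.}
\smallskip

Let $W$ be the set of vertices $w$ of $G$ with
$\deg_D(w)\le(1+\varepsilon)n/2$, and suppose that $|W|<\alpha n$. Since $R$
contains $H$, Lemma \ref{lem:posa} shows that every endpoint of a longest
path of $R$ has more than $2\alpha n$ partners. These partners are endpoints
themselves, so we can fix an endpoint $u\notin W$. It has more than
$\alpha n$ partners $v\notin W$.

Consider one such $v$, and a longest path $Q$ of $R$ from $u$ to $v$. By
(i), every neighbor $x$ of $u$ in $D$ lies on $Q$, and so has a predecessor
$x^-$ on $Q$. There are more than $(1+\varepsilon)n/2$ such predecessors, and
$v$ has more than $(1+\varepsilon)n/2$ neighbors in $D$. Therefore more than
$\varepsilon n$ vertices $x$ are such that both $ux$ and $x^-v$ are edges of
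$D$. Call them \emph{useful} for $v$. If $x$ is useful for $v$, then
\begin{equation}
\label{eq:new}
(x^-,v)\in B(R+ux)\setminus B(R).
\end{equation}
Indeed, $(x^-,\ldots,u,x,\ldots,v)$ is a path in $R+ux$ of length
$\ell(R)=\ell(R+ux)$, while $x^-$ and $v$ are not partners in $R$ by (ii).

By averaging, some vertex $x$ is useful for more than
$\alpha n\cdot\varepsilon n/n=\alpha\varepsilon n$ vertices $v$. The
resulting pairs in \eqref{eq:new} are distinct, since their second
coordinates are. Moreover, $B(R)\subseteq B(R+ux)$ by (i). Thus
$|B(R+ux)|>|B(R)|+\alpha\varepsilon n$, which contradicts (iii) for the edge
$ux$ of $D$.
\end{proof}

\section{Proof of the main theorem}

It remains to take a union bound over the family $\mathcal{D}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\varepsilon\le1/2$. Let $C=200K/(\alpha\varepsilon^2)$
and $\Gamma=G(n,p)$. Fix a graph $D\in\mathcal{D}$ and a set $W$ of at least
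$\alpha n$ vertices, each of degree at most $(1+\varepsilon)n/2$ in $D$. The
random variable
\[
Z=\frac12\sum_{w\in W}\deg_{D\cap\Gamma}(w)
 =\sum_{f\in E(D)}\frac{|f\cap W|}{2}\cdot\mathbf{1}_{\{f\in E(\Gamma)\}}
\]
is a sum of independent terms with values in $[0,1]$, and its mean is at most
$\mu=(1+\varepsilon)|W|np/4$. By Theorem \ref{thm:chernoff},
\[
\BBP\big(Z\ge(1+\varepsilon/2)\mu\big)\le e^{-\varepsilon^2\mu/12}
\le e^{-\alpha\varepsilon^2n^2p/48}\le n^{-4Kn}.
\]
There are at most $2^n|\mathcal{D}|\le n^{3Kn}$ choices of $(D,W)$. So
a.a.s., for each of them, some $w\in W$ satisfies
\begin{equation}
\label{eq:degree}
\deg_{D\cap\Gamma}(w)\le\frac{2Z}{|W|}
<\Big(1+\frac{\varepsilon}{2}\Big)(1+\varepsilon)\frac{np}{2}
\le\Big(\frac12+\varepsilon\Big)np .
\end{equation}

Suppose that $\Gamma$ has this property and that of Lemma
\ref{lem:skeleton}. Let $G\subseteq\Gamma$ have minimum degree at least
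$(1/2+\varepsilon)np$, so that $G$ has a skeleton. If $G$ were not
Hamiltonian, Lemma \ref{lem:container} would give a pair $(D,W)$ as above
with $G\subseteq D\cap\Gamma$ and $W\subseteq V(G)$. Then \eqref{eq:degree}
would contradict the minimum degree of $G$.
\end{proof}

\section{Concluding remarks}

The proof gives $C=O(\varepsilon^{-3})$. The factor $\log n$ in the bound on
$p$ served only to pay for the size of $\mathcal{D}$, and it can be removed
by weighting the union bound as in \cite{LeSu, Montgomery}. Indeed, the graph
$R$ built in Lemma \ref{lem:container} is a subgraph of $\Gamma$; for a union
of two cliques, let $R$ have no edges. The event $R\subseteq\Gamma$ has
probability $p^{|E(R)|}$, and it is independent of the sum $Z'$ obtained from
$Z$ by omitting the terms with $f\in E(R)$. If
$np\ge16K/(\alpha\varepsilon)$, then $Z\ge(1+\varepsilon/2)\mu$ implies
$Z'\ge Z-Kn\ge(1+\varepsilon/4)\mu$. Since
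\[
\sum_{R\,:\,|E(R)|\le Kn}p^{|E(R)|}
\le\sum_{0\le k\le Kn}\frac{(n^2p)^k}{k!}\le e^n(np)^{Kn},
\]
the union bound becomes
$2^n\big(2^n+e^n(np)^{Kn}\big)e^{-\alpha\varepsilon^2n^2p/192}$, which is
$o(1)$ once $np$ exceeds a suitable constant $C'(\varepsilon)$. Hence the
conclusion of Theorem \ref{thm:main} holds for all $p\ge C'(\varepsilon)/n$.
Below the connectivity threshold this is a statement about non-spanning
subgraphs, and resilience results in that range were already obtained in
\cite{Montgomery}.

The union bound does use the randomness of $\Gamma$ in an essential way. It
would be interesting to know whether the pseudorandom version of the theorem,
proved in \cite{DKLMPS}, has a proof of comparable length.

\end{document}
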